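\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.04in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tconjecture*}{Trautman's Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An Elementary Disproof of the Trautman Conjecture]{An Elementary Disproof of\\ the Trautman Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry recently disproved the Trautman conjecture by finding smooth strongly pseudoconvex CR $3$-manifolds that are not locally embeddable although their canonical bundles have nowhere-zero closed sections. We give a short proof of his theorem using only calculus. The perturbation is placed on a sequence of balls, and in each ball the CR equation is tested against a high power of a peak function. This replaces the argument by solid tori, period integrals and analytic continuation.
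\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:introduction}

A CR structure on a $3$-manifold is a complex line field $T^{0,1}$ that is everywhere distinct from its conjugate. The complex $2$-forms whose contraction with $T^{0,1}$ vanishes make up a line bundle, the \emph{canonical bundle}. On a real hypersurface in $\C^2$ the holomorphic volume form restricts to a closed section of this bundle without zeros. Trautman proposed a converse:

\begin{tconjecture*}[\cite{Trautman1999}]
Every smooth CR $3$-manifold whose canonical bundle is trivialized by a closed form can be realized locally as a real hypersurface in $\C^2$.
\end{tconjecture*}

Curry \cite{Curry2026} has shown that this is false. Our purpose is to give a simpler proof of his theorem.

\subsection{Background}
The conjecture comes from general relativity, where closed sections of the canonical bundle produce null solutions of Maxwell's equations; see \cite{Trautman1999,Jacobowitz2020,Curry2026} for its history. The first smooth strongly pseudoconvex CR $3$-manifolds that are not locally embeddable were found by Nirenberg \cite{Nirenberg1974}, who built on Lewy's unsolvable equation \cite{Lewy1957}. His method was developed by Jacobowitz--Tr\`eves \cite{JacobowitzTreves1982} and Hill--Nacinovich \cite{HillNacinovich2013}. One perturbs an embedded structure on a sequence of solid tori fibered by circles. Away from the tori, the periods of a CR function along the circles form a holomorphic function, which vanishes by boundary uniqueness and analytic continuation. Stokes' theorem then gives a constraint on each torus. Curry found perturbations that preserve the existence of a nowhere-zero closed canonical section, and he adapted this method to them.

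\subsection{The Main Theorem}
On $\C\times\R$, with coordinates $(z,t)$, we use the notation
\[
 L_0=\partial_{\bar z}-\frac{\ii}{2}z\partial_t,\qquad
 w=t+\frac{\ii}{2}|z|^2,\qquad
 \nu=dz\wedge d\bar z\wedge dt.
\]
The field $L_0$ spans the Heisenberg CR structure, and $L_0z=L_0w=0$.

\begin{theorem}[{Curry \cite[Theorem 1.1]{Curry2026}}]\label{thm:main}
Let $U\subset\C\times\R$ be a neighborhood of $0$ and let $\varepsilon>0$. One can find a smooth function $\phi\ge0$ on $\C\times\R$, with $\supp\phi\subset U$ and $\|\phi\|_{C^2}<\varepsilon$, for which the vector field
\[
 L_\phi=L_0+\phi_t\partial_z-\phi_z\partial_t
\]
satisfies the following:
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
\item $L_\phi$ spans a smooth strongly pseudoconvex CR structure $T^{0,1}_\phi$;
\item the form $\Omega_\phi=\iota_{L_\phi}\nu=-dz\wedge dw-d(\phi\,d\bar z)$ is a closed, nowhere-zero section of the canonical bundle of $T^{0,1}_\phi$;
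\item if $h$ is of class $C^1$ and $L_\phi h=0$ near $0$, then $dh(0)=0$.
\end{enumerate}
Consequently no neighborhood of $0$ has a CR embedding into $\C^2$.
\end{theorem}

The substance of the theorem is (iii), and our proof of it runs as follows. Integration by parts shows that a solution $h$ satisfies
\[
 \int\phi\,(v_zh_t-v_th_z)=\int h\,L_0v
\]
for every test function $v$. In a ball centered on the $t$-axis, translated so that its center is $0$, take $v$ to be a cutoff of $z(1-\ii w)^{-N}$ or of $w(1-\ii w)^{-N}$. The right side is then exponentially small in $N$. Let $\phi$ be given in this ball by a bump of width $N^{-2}$. Such a bump can be small in any prescribed $C^k$ norm while its mass is only polynomially small. On its support $dv$ is close to $dz$ or to $dt$, so the identity makes the averages of $h_t$ and $h_z$ over the bump small. A sequence of balls tending to the origin gives (iii).

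\begin{remark}
From \cite{Curry2026} we keep the form of $L_\phi$, the verification of (i) and (ii), the weights $z$ and $w$, and the idea of integrating by parts to obtain averages of $dh$ against a nonnegative bump. Pairing a rescaled bump with a concentrated approximate solution of the transposed equation is H\"ormander's method for proving nonsolvability \cite{Hormander1960a,Hormander1960b}. What we add is the observation that, with a narrow enough bump, this method handles the unknown and merely continuous factor $dh$ directly, one ball at a time. The tori and the period analysis of \cite[Sections 3 and 4]{Curry2026} are then unnecessary. No result of these papers is used below.
\end{remark}

Our function $\phi$ differs from Curry's, but it too vanishes to infinite order at the origin. The corollaries on pseudo-Einstein and unimodular structures drawn in \cite{Curry2026} depend only on the statement of Theorem~\ref{thm:main}.

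\subsection{The Global Version}
The same argument applies to Curry's compactification of the example, as we check in Section~\ref{sec:sphere}.

\begin{theorem}[Curry \cite{Curry2026}]\label{thm:sphere}
Let $p\in S^3$. Arbitrarily $C^1$-close to the standard CR structure on $S^3$ there are smooth strongly pseudoconvex CR structures that are not locally embeddable at $p$ and whose canonical bundles are globally trivialized by closed forms.
\end{theorem}

\section{Divergence-free perturbations of the Heisenberg structure}\label{sec:perturbations}

The first two assertions of Theorem~\ref{thm:main} hold for every small $\phi$.

\begin{proposition}\label{prop:structure}
There is an $\varepsilon_0>0$ such that \textnormal{(i)} and \textnormal{(ii)} hold for every smooth real function $\phi$ supported in the unit ball with $\|\phi\|_{C^2}<\varepsilon_0$.
\end{proposition}

\begin{proof}
Assertion (i) says that $L_\phi$, $\overline{L_\phi}$ and $[L_\phi,\overline{L_\phi}]$ are everywhere linearly independent. Their determinant in the frame $\partial_{\bar z},\partial_z,\partial_t$ is a polynomial in $z$, $\bar z$ and the first and second derivatives of $\phi$. It equals $\ii$ when these derivatives vanish, because $[L_0,\overline{L_0}]=\ii\partial_t$. Since $|z|\le1$ on $\supp\phi$, it has no zeros if $\varepsilon_0$ is small. For (ii), we compute
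\[
 \iota_{L_\phi}\nu
 =\phi_t\,d\bar z\wedge dt-dz\wedge dt
  -\Bigl(\frac{\ii}{2}z+\phi_z\Bigr)dz\wedge d\bar z
 =-dz\wedge dw-d(\phi\,d\bar z).
\]
The three expressions show, in turn, that this form is annihilated by $\iota_{L_\phi}$, has no zeros, and is closed.
\end{proof}

\section{Bump functions on shrinking balls}\label{sec:balls}

All integrals below are taken with respect to Lebesgue measure on $\C\times\R$. By a \emph{bump function} in an open ball $B$ we mean a nonnegative element of $C_c^\infty(B)$ that is not identically zero.

\begin{lemma}\label{lem:bump}
Let $B$ be an open ball centered on the $t$-axis, let $k\ge0$ be an integer, and let $\eta>0$. There are a bump function $\psi$ in $B$ and complex functions $v^1,v^2\in C_c^\infty(B)$ such that
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.4em]
\item $\|\psi\|_{C^k}<\eta$;
\item $|dv^1-dz|<\eta$ and $|dv^2-dt|<\eta$ on $\supp\psi$;
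\item $\int|L_0v|<\eta\int\psi$ for $v=v^1$ and $v=v^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations in $t$ preserve $L_0$, $dz$ and $dt$, so we may assume that $B$ is centered at $0$. Note that
\begin{equation}\label{eq:peak}
 |1-\ii w|^2=\bigl(1+\tfrac12|z|^2\bigr)^2+t^2>1
 \qquad\text{for }(z,t)\ne0.
\end{equation}
Fix a bump function $\chi$ in $B$ that equals $1$ near $0$. For a positive integer $N$ put
\[
 \psi(z,t)=N^{-2k-1}\chi(N^2z,N^2t),\qquad
 v^1=\frac{\chi z}{(1-\ii w)^{N}},\qquad
 v^2=\frac{\chi w}{(1-\ii w)^{N}}.
\]
We show that (a)--(c) hold for all large $N$. For (a) this is clear, since $\|\psi\|_{C^k}\le N^{-1}\|\chi\|_{C^k}$. For the other two, write $v=\chi f(1-\ii w)^{-N}$, where $f$ is $z$ or $w$.

On $\supp\psi$ the functions $z$, $t$ and $w$ are $O(N^{-2})$, so $(1-\ii w)^{-N}=1+O(N^{-1})$ there. For large $N$ we also have $\chi=1$ near $\supp\psi$. Hence, uniformly on $\supp\psi$,
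\[
 dv=(1-\ii w)^{-N}\Bigl(df+\frac{\ii Nf}{1-\ii w}\,dw\Bigr)=df(0)+O(N^{-1}).
\]
As $dw(0)=dt$, this gives (b).

Finally, $L_0z=L_0w=0$ implies that $L_0v=(L_0\chi)f(1-\ii w)^{-N}$. The support of $L_0\chi$ is a fixed compact set that omits $0$, so by \eqref{eq:peak} we have $|1-\ii w|\ge e^{c}$ on it for some $c>0$. Therefore
\[
 \int|L_0v|=O(e^{-cN}),\qquad\text{while}\qquad
 \int\psi=N^{-2k-7}\int\chi,
\]
and (c) follows.
\end{proof}

We can now define $\phi$. Given $U$ and $\varepsilon$, choose pairwise disjoint open balls $B_j\subset U\setminus\{0\}$, $j\ge2$, that are centered on the $t$-axis and whose centers and radii tend to $0$. Let $\psi_j,v^1_j,v^2_j$ be the functions supplied by Lemma~\ref{lem:bump} for $B=B_j$, $k=j$ and $\eta=2^{-j}\varepsilon$, and set
\begin{equation}\label{eq:phi}
 \phi=\sum_{j\ge2}\psi_j.
\end{equation}
By (a) the series converges in every $C^k$ norm, and $\|\phi\|_{C^2}<\varepsilon$. Thus $\phi$ is smooth and nonnegative, and all its derivatives vanish at $0$ because those of each term do. Its support is $\{0\}\cup\bigcup_j\supp\psi_j$, which lies in $U$.

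\section{Averaging and nonembeddability}\label{sec:averaging}

\begin{proposition}\label{prop:vanishing}
Let $\phi$ be given by \eqref{eq:phi}. Then $dh(0)=0$ for every $C^1$ solution of $L_\phi h=0$ on an open neighborhood $V$ of $0$.
\end{proposition}

\begin{proof}
Let $v\in C_c^\infty(V)$. We have $\diver L_\phi=\phi_{tz}-\phi_{zt}=0$ and
\[
 L_\phi v=L_0v+(\phi v_z)_t-(\phi v_t)_z.
\]
Two integrations by parts, each involving only first derivatives of $h$, therefore give
\begin{equation}\label{eq:identity}
 0=-\int v\,L_\phi h=\int h\,L_\phi v
  =\int h\,L_0v-\int\phi\,(v_zh_t-v_th_z).
\end{equation}
For large $j$ the ball $B_j$ lies in $V$, and we may take $v=v^1_j$ or $v=v^2_j$. Since $\phi=\psi_j$ on $B_j$, \eqref{eq:identity} and (c) yield
\begin{equation}\label{eq:average}
 \left|\frac{\int\psi_j\,(v_zh_t-v_th_z)}{\int\psi_j}\right|
 \le2^{-j}\varepsilon\,\sup_{B_j}|h|\longrightarrow0
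 \qquad\text{as }j\to\infty.
\end{equation}
Because $\psi_j\ge0$, the quotient is an average of $v_zh_t-v_th_z$ over $\supp\psi_j$. By (b) and the continuity of $dh$ at $0$, uniformly on this set,
\[
 v_zh_t-v_th_z=
 \begin{cases}
  h_t(0)+o(1)&\text{if }v=v^1_j,\\
  -h_z(0)+o(1)&\text{if }v=v^2_j.
 \end{cases}
\]
Hence $h_t(0)=h_z(0)=0$. The equation $L_\phi h=0$ at the origin now reads $h_{\bar z}(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $U$ lies in the unit ball and that $\varepsilon\le\varepsilon_0$. Define $\phi$ by \eqref{eq:phi}. Proposition~\ref{prop:structure} gives (i) and (ii), and Proposition~\ref{prop:vanishing} gives (iii). The components of a CR map into $\C^2$ solve $L_\phi h=0$, so by (iii) no such map is an immersion at $0$.
\end{proof}

\section{Passing to $S^3$}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
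We transplant the perturbation as in \cite[Section 6]{Curry2026}. Let $(z_1,z_2)$ be the coordinates on $\C^2\supset S^3$. After a unitary transformation we may assume that $p=(0,1)$. The Cayley map
\[
 \Psi(z,t)=\Bigl(\frac{\sqrt2\,z}{1-\ii w},\ \frac{1+\ii w}{1-\ii w}\Bigr)
\]
is a CR diffeomorphism from the Heisenberg structure onto $S^3\setminus\{-p\}$ with $\Psi(0)=p$, and we use it as a chart. In this chart
\[
 dz_1\wedge dz_2=\iota_{gL_0}\nu,\qquad g=-2\sqrt2\,\ii\,(1-\ii w)^{-3}.
\]
Take $\phi$ from \eqref{eq:phi}, with $U$ the unit ball, and let
\[
 \widehat L=gL_0+\phi_t\partial_z-\phi_z\partial_t.
\]
Outside the compact set $\supp\phi$, the line field spanned by $\widehat L$ is the standard one and $\iota_{\widehat L}\nu=dz_1\wedge dz_2$. The line field and the form therefore both extend smoothly to $S^3$. Since $g$ has no zeros, the form has none, and the line field tends to the standard one in $C^1$ as $\varepsilon\to0$. In particular it is a strongly pseudoconvex CR structure for small $\varepsilon$. The form is a section of its canonical bundle, and it is closed because $\diver\widehat L=L_0g=0$.

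Suppose that $h$ is $C^1$ and $\widehat Lh=0$ near $0$. Then \eqref{eq:identity} holds with $\widehat L$ and $gL_0$ in place of $L_\phi$ and $L_0$, and so \eqref{eq:average} holds with $\sup_{B_j}|gh|$ in place of $\sup_{B_j}|h|$. As before $h_t(0)=h_z(0)=0$, and then $h_{\bar z}(0)=0$ because $g(0)\ne0$. Thus no CR map into $\C^2$ is an immersion at $p$.
\end{proof}

\end{document}
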